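\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmb}{Brenier's Theorem}
\newtheorem*{thma}{Alexandrov's Theorem}
\newtheorem*{thmf}{Area Formula}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The volumetric Penrose inequality]{A short proof of the volumetric Penrose inequality for conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Schwartz proved that a conformally flat, asymptotically flat metric on $\R^n\setminus\Omega$, $n\ge3$, with nonnegative scalar curvature and minimal boundary has ADM mass at least $(V/\beta_n)^{(n-2)/n}$. (Here $\Omega$ is a bounded mean-convex open set of Euclidean volume $V$, and $\beta_n$ is the volume of the unit ball.) We give a short proof based on the Brenier map from $\Omega$ to the unit \emph{sphere}. It needs no positive mass theorem, curvature flow, potential theory or symmetrization. Along the way we obtain a direct proof of the sharp volumetric Minkowski inequality for arbitrary smooth bounded domains.
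\end{abstract}

\maketitle

\section{Introduction}

The positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{W} says that nonnegative scalar curvature forces the ADM mass $m$ of a complete asymptotically flat manifold to be nonnegative. When there is an outermost minimal hypersurface, of area $A$, the Riemannian Penrose inequality improves this to
\begin{equation}\tag{RPI}
m\ge\frac12\left(\frac{A}{\omega_{n-1}}\right)^{\frac{n-2}{n-1}},
\end{equation}
with $\omega_{n-1}$ the area of the unit sphere $\Sph$. It is due to Huisken and Ilmanen \cite{HI} and Bray \cite{Br} for $n=3$, and to Bray and Lee \cite{BL} for $n\le7$. A recent preprint of Bi and Zhu \cite{BZ} treats all dimensions.

For conformally flat metrics these are statements about superharmonic functions, and one may ask, with Bray and Iga \cite{BI}, how much can be proved by elementary Euclidean arguments. In this paper we give such an argument for the following theorem.

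\begin{thm}[Schwartz \cite{S}]\label{main}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded open set whose boundary is smooth and has nonnegative mean curvature. On $M=\R^n\setminus\Omega$ let $g=u^{4/(n-2)}\delta_{ij}$, where $u>0$ is smooth and tends to $1$ at infinity. Assume that $g$ is asymptotically flat, that its scalar curvature is nonnegative, and that $\partial M$ is minimal for $g$. Then the ADM mass of $g$ satisfies
\begin{equation}\label{vpi}
m\ge\left(\frac{V}{\beta_n}\right)^{\frac{n-2}{n}},
\end{equation}
where $V$ and $\beta_n$ are the Euclidean volumes of $\Omega$ and of the unit ball.
\end{thm}

The earlier proofs each rest on a substantial theory. Schwartz combines spherical symmetrization with Bray's mass-capacity inequality \cite{Br}, which comes from the positive mass theorem on the double of $M$. Freire and Schwartz \cite{FS} and Jauregui \cite{J} noticed that the divergence theorem bounds $m$ from below by the total Euclidean mean curvature of $\partial\Omega$. This moves the whole difficulty into the following inequality, where $H$ is the sum of the principal curvatures.

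\begin{thm}[Agostiniani, Fogagnolo and Mazzieri \cite{AFM}]\label{mink}
Every bounded open set $\Omega\subset\R^n$, $n\ge3$, with smooth boundary and volume $V$ satisfies
\begin{equation}\label{vmi}
\frac1{(n-1)\omega_{n-1}}\int_{\partial\Omega}|H|\,dA\ge\left(\frac{V}{\beta_n}\right)^{\frac{n-2}{n}}.
\end{equation}
\end{thm}

If $\Omega$ is outer-minimizing, or if $n\le7$, this can be derived from the weak inverse mean curvature flow \cite{HI,FS}. The proof in \cite{AFM} establishes monotonicity formulas for $p$-capacitary potentials, identifies the limit of the $p$-capacity as $p\to1$, and then applies the isoperimetric inequality. In dimension three more is known: see Mazurowski and Yao \cite{MY} for a sharp form of \eqref{vpi} obtained from conformal capacity, and Li and Li \cite{LL} and Fogagnolo and Mazzieri \cite{FM} for a form of \eqref{vmi} with area in place of volume.

Our contribution is a short proof of Theorem \ref{mink}, and with it of Theorem \ref{main}, in all dimensions. Besides calculus it uses three textbook facts, none of which involves curvature: Brenier's theorem, Alexandrov's theorem on convex functions, and the area formula. No elliptic or parabolic regularity theory enters the proof of Theorem \ref{mink}.

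\begin{remark}
Balls give equality in \eqref{vmi}. In contrast, the mass of a Schwarzschild metric is twice the right side of \eqref{vpi}. Freire and Schwartz \cite{FS} recover this factor under additional hypotheses. We prove \eqref{vpi} with the constant of \cite{S} and do not address that improvement.
\end{remark}

\noindent
{\it Outline of the proof.} If $F$ is convex and $|\nabla F|\le1$, then $\int_\Sigma|H|\ge\int_\Sigma\Div_\Sigma\nabla F$ on any closed hypersurface $\Sigma$. For a sphere about the origin, $F(x)=|x|$ gives equality. In general we choose $F$ so that $\nabla F$ spreads the volume of $\Omega$ evenly over $\Sph$. The gradient lines of $F$ are then straight rays, and every direction carries the same volume. Followed backwards from $\Sigma$, the rays must sweep out this volume before they focus. This limits the curvature of the level sets of $F$ along $\Sigma$, and \eqref{vmi} follows from the inequality of arithmetic and geometric means.

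\medskip

Several of these ideas have precedents. Chang and Wang \cite{CW} proved \eqref{vmi} for $2$-convex domains by transporting $\Omega$ to the unit \emph{ball}, following Gromov's approach to the isoperimetric inequality; see also Qiu \cite{Q}. Castillon \cite{C} and Brendle and Eichmair \cite{BE} insert a transport potential into the first variation formula to prove Michael-Simon inequalities. Our volume estimate along rays is that of Heintze and Karcher \cite{HK}, and the rays resemble the needles of \cite{K}. The step we have not found elsewhere is to take the sphere as the target, so that the Brenier potential is also a distance function. This is what removes every convexity assumption on $\Omega$.

\section{Preliminaries}

We first fix the meaning of mass.

\begin{defn}
A metric $g$ is {\it asymptotically flat} if, in coordinates on the complement of a compact set, $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-p-k})$ for $k=0,1,2$ and the scalar curvature is $O(|x|^{-q})$, where $p>(n-2)/2$ and $q>n$. Its {\it ADM mass} is
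\[
m=\lim_{r\to\infty}\frac1{2(n-1)\omega_{n-1}}\int_{|x|=r}(g_{ij,i}-g_{ii,j})\frac{x_j}{r}\,dA.
\]
\end{defn}

As in \cite{FS,J}, we compute the mass of $g=u^{4/(n-2)}\delta_{ij}$ in the standard coordinates of $\R^n$.\footnote{Nothing is lost by this. If $g$ is asymptotically flat in some chart and $u\to1$, then the radial coordinates of the two charts are comparable, so $\Delta u=O(|x|^{-q})$. After a cutoff near $\overline\Omega$, the function $u-1$ is the Newtonian potential of its Laplacian. Hence $u-1=O(|x|^{2-n})$ and $\nabla u=O(|x|^{1-n})$, with the corresponding integral bounds on $D^2u$. The two charts then give the same mass by \cite[\S4]{Ba}.} The integrand is $-\frac{4(n-1)}{n-2}u^{4/(n-2)}\partial_r\log u$. Replacing $u^{4/(n-2)}$ by $1$ changes it by $O(r^{-2p-1})=o(r^{1-n})$, so
\begin{equation}\label{mass}
m=-\frac{2}{(n-2)\omega_{n-1}}\lim_{r\to\infty}\int_{|x|=r}\partial_r\log u\,dA.
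\end{equation}

Next we state the three facts from real analysis. In the first, the target measure is allowed to be singular.

\begin{thmb}[\cite{Bre,Mc}]
Let $\mu,\mu'$ be compactly supported Borel measures on $\R^n$ with the same finite positive mass, and let $\mu$ be absolutely continuous. Then there is a convex function $G:\R^n\to\R\cup\{+\infty\}$, differentiable $\mu$-almost everywhere, such that $\mu\{\nabla G\in E\}=\mu'(E)$ for all Borel sets $E$.
\end{thmb}

\begin{thma}[{\cite[Theorem 14.25]{V}}]
Let $F:\R^n\to\R$ be convex. At every $y$ outside a Borel null set, $F$ has a second order Taylor expansion with symmetric Hessian $Q=Q(y)\ge0$, and
\begin{equation}\label{alex}
\nabla F(z)=\nabla F(y)+Q\,(z-y)+o(|z-y|)
\end{equation}
as $z\to y$ through points where $F$ is differentiable.
\end{thma}

We call these points $y$ {\it regular}.

\begin{thmf}[{\cite[\S3.2]{F}}]
Let $B$ be a Borel subset of a smooth $k$-dimensional submanifold of a Euclidean space, and let $f:B\to\R^n$ be locally Lipschitz, $k\le n$. For every measurable $h\ge0$,
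\[
\int_B h\,Jf\,d\mathcal H^k=\int_{\R^n}\ \sum_{f(y)=\xi}h(y)\ d\mathcal H^k(\xi).
\]
\end{thmf}

Here $Jf$ is the Jacobian of the differential of $f$ relative to $B$, which exists and is unique at almost every point of $B$.

\section{Proof of Theorem \ref{main}}

All derivatives, norms and measures in this section are Euclidean. We write $|\cdot|$ for the volume of a set and $\sigma$ for the area measure of $\Sph$. We put $R=(V/\beta_n)^{1/n}$, so that $V=\omega_{n-1}R^n/n$.

The metric $g$ enters only through the first lemma, which is from \cite{FS,J}. The use of $\log u$ in its proof is Jauregui's.

\begin{lemma}\label{flux}
In the setting of Theorem \ref{main},
\[
m\ge\frac1{(n-1)\omega_{n-1}}\int_{\partial\Omega}H\,dA.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal pointing out of $\Omega$. The scalar curvature of $g$ and the $g$-mean curvature of $\partial\Omega$ are
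\[
-\tfrac{4(n-1)}{n-2}\,u^{-\frac{n+2}{n-2}}\Delta u
\qquad\text{and}\qquad
u^{-\frac2{n-2}}\Big(H+\tfrac{2(n-1)}{n-2}\,\partial_\nu\log u\Big).
\]
The first is nonnegative, so $\Delta\log u\le\Delta u/u\le0$. The second is zero. For large $r$ the divergence theorem therefore gives
\[
-\int_{|x|=r}\partial_r\log u\,dA\ge-\int_{\partial\Omega}\partial_\nu\log u\,dA=\frac{n-2}{2(n-1)}\int_{\partial\Omega}H\,dA.
\]
Now use \eqref{mass}.
\end{proof}

From now on $\Omega$ is any bounded open set with smooth boundary. We assume it is nonempty, since otherwise \eqref{vmi} is trivial.

\begin{lemma}\label{potential}
There is a convex $1$-Lipschitz function $F:\R^n\to\R$ such that
\begin{equation}\label{push}
\big|\{x\in\Omega:\nabla F(x)\in E\}\big|=\frac{R^n}{n}\,\sigma(E)\qquad\text{for all Borel sets }E\subset\Sph.
\end{equation}
\end{lemma}

\begin{proof}
Apply Brenier's Theorem to Lebesgue measure on $\Omega$ and to $\frac{R^n}{n}\sigma$. The resulting $G$ satisfies \eqref{push}, so $|\nabla G|=1$ on a set $\Omega_0$ of full measure in $\Omega$. The function
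\[
F(z)=\sup_{x\in\Omega_0}\big(G(x)+\nabla G(x)\cdot(z-x)\big)
\]
lies between $G$ and each of these tangent planes. Thus it is finite, convex and $1$-Lipschitz, and $\nabla F=\nabla G$ on $\Omega_0$.
\end{proof}

\begin{defn}
A {\it ray} is a half-line $\{x+s\xi:s>0\}$, where $x\in\overline\Omega$ and $\xi\in\Sph$ is a subgradient of $F$ at $x$.
\end{defn}

These pairs $(x,\xi)$ form a compact set. For each of them,
\[
F(x)+\xi\cdot(z-x)\le F(z)\le F(x)+|z-x|\qquad\text{for all }z\in\R^n,
\]
and the two bounds touch at every point $y=x+s\xi$ of the ray. Comparing derivatives there, we find that
\begin{equation}\label{ray}
\nabla F(y)=\xi,\qquad\text{and}\qquad 0\le Q(y)\le\frac{I-\xi\otimes\xi}{s}\quad\text{if $y$ is regular.}
\end{equation}

For small $\delta>0$ the set $\Sigma=\{y:\dist(y,\Omega)=\delta\}$ is a smooth closed hypersurface parallel to $\partial\Omega$, and every ray meets it. By Fubini's theorem, for almost every such $\delta$, almost every point of $\Sigma$ is regular. Fix a $\delta$ with this property. Let $\nu$ and $H$ be the outward normal and the mean curvature of $\Sigma$, and let $\tr_\Sigma$ denote the trace of a quadratic form over the tangent space of $\Sigma$.

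\begin{lemma}\label{upper}
We have $\displaystyle\int_\Sigma\tr_\Sigma Q\,dA\le\int_\Sigma|H|\,dA$.
\end{lemma}

\begin{proof}
The standard mollifications $F_\varepsilon=F*\rho_\varepsilon$ are convex and $1$-Lipschitz. By the divergence theorem on $\Sigma$,
\[
\int_\Sigma\tr_\Sigma D^2F_\varepsilon\,dA=\int_\Sigma H\,\nabla F_\varepsilon\cdot\nu\,dA\le\int_\Sigma|H|\,dA.
\]
Integrating \eqref{alex} against $\nabla\rho_\varepsilon(y-z)$ shows that $D^2F_\varepsilon(y)\to Q(y)$ at every regular point. Since $D^2F_\varepsilon\ge0$, Fatou's lemma finishes the proof.
\end{proof}

The heart of the argument is a lower bound for the same integral.

\begin{lemma}\label{lower}
We have $\displaystyle\int_\Sigma\tr_\Sigma Q\,dA\ge(n-1)\,\omega_{n-1}R^{n-2}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the compact set of points of $\Sigma$ that lie on a ray, and let $X:\Gamma\to\Sph$ be the restriction of $\nabla F$. This map is Lipschitz. Indeed, a ray travels at least $\delta$ before reaching $y\in\Gamma$, so $\nabla F$ equals $X(y)$ at $y-\frac\delta2X(y)$. As the gradient of a convex function is monotone,
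\[
\big(X(y)-X(y')\big)\cdot\Big(y-y'-\tfrac\delta2\big(X(y)-X(y')\big)\Big)\ge0,
\]
and so $|X(y)-X(y')|\le\frac2\delta|y-y'|$.

Let $y\in\Gamma$ be regular and let $\xi=X(y)$. By \eqref{ray}, $Q\xi=0$. Denote by $\kappa_1,\dots,\kappa_{n-1}\ge0$ the eigenvalues of $Q$ on $\xi^\perp$, and set
\[
\kappa=(\kappa_1\cdots\kappa_{n-1})^{\frac1{n-1}},\qquad c=|\xi\cdot\nu|\le1.
\]
The orthogonal projection $\pi:T_y\Sigma\to\xi^\perp$ has Jacobian $c$. Hence the quadratic form $Qv\cdot v=Q\pi v\cdot\pi v$ on $T_y\Sigma$ has determinant $c^2\kappa^{n-1}$. The inequality of the means and the hypothesis $n\ge3$ give
\begin{equation}\label{trace}
\tr_\Sigma Q\ge(n-1)\,c^{\frac2{n-1}}\kappa\ge(n-1)\,c\,\kappa.
\end{equation}
By \eqref{alex} the differential of $X$ is $Q\pi$, so $JX=c\,\kappa^{n-1}$ almost everywhere on $\Gamma$. Let $\Gamma'$ be the set of regular points of $\Gamma$ where $c\,\kappa>0$. By the Area Formula, $N=X(\Gamma\setminus\Gamma')$ is a null subset of $\Sph$.

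\smallskip
\noindent
{\it Claim.} For almost every $\xi\in\Sph\setminus N$ we have $\displaystyle\sum_{X(y)=\xi}\kappa(y)^{-n}\ge R^n$.
\smallskip

Let $E\subset\Sph\setminus N$ be a Borel set. If $x\in\Omega$ and $\nabla F(x)\in E$, then the ray from $x$ meets $\Sigma$ at some point $y\in X^{-1}(E)\subset\Gamma'$. By \eqref{ray},
\[
x=\Phi(y,s):=y-sX(y),\qquad\text{where}\quad 0<s\le\ell(y):=\frac1{\max_i\kappa_i(y)}.
\]
The map $\Phi$ is locally Lipschitz on $\Gamma\times\R$. Its differential sends $\partial_s$ to $-\xi$, where $\xi=X(y)$, and sends $v\in T_y\Sigma$ to $v-sQv$, whose component in $\xi^\perp$ is $(I-sQ)\pi v$. For $0<s\le\ell$, two more uses of the inequality of the means give
\[
J\Phi=c\prod_i(1-s\kappa_i)\le c\,\Big(1-\frac{s}{n-1}\sum_i\kappa_i\Big)^{n-1}\le c\,(1-s\kappa)^{n-1}.
\]
Since $\ell\le1/\kappa$, it follows that $\int_0^\ell J\Phi\,ds\le c/(n\kappa)$. We now use \eqref{push}, then the Area Formula for $\Phi$, and finally the Area Formula for $X$:
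\[
R^n\sigma(E)\le n\int_{X^{-1}(E)}\int_0^{\ell}J\Phi\,ds\,dA
\le\int_{X^{-1}(E)}\frac{c}{\kappa}\,dA
=\int_E\ \sum_{X(y)=\xi}\kappa(y)^{-n}\,d\sigma(\xi).
\]
As $E$ is arbitrary, the claim follows.

For positive numbers $a_j$ one has $\sum a_j^{n-2}\ge\big(\sum a_j^n\big)^{(n-2)/n}$. So the claim implies that $\sum_{X(y)=\xi}\kappa(y)^{2-n}\ge R^{n-2}$ for almost every $\xi$. Using $Q\ge0$, inequality \eqref{trace} and the Area Formula for $X$, we conclude that
\[
\frac1{n-1}\int_\Sigma\tr_\Sigma Q\,dA\ge\int_{\Gamma'}c\,\kappa\,dA
=\int_{\Sph\setminus N}\ \sum_{X(y)=\xi}\kappa(y)^{2-n}\,d\sigma(\xi)\ge\omega_{n-1}R^{n-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{mink} and \ref{main}]
Lemmas \ref{upper} and \ref{lower} give
\[
\int_\Sigma|H|\,dA\ge(n-1)\,\omega_{n-1}R^{n-2}
\]
for almost every small $\delta$. As $\delta\to0$ the hypersurfaces $\Sigma$ converge smoothly to $\partial\Omega$, and we obtain \eqref{vmi}. In Theorem \ref{main} we have $H=|H|$ on $\partial\Omega$, so Lemma \ref{flux} and \eqref{vmi} yield $m\ge R^{n-2}=(V/\beta_n)^{(n-2)/n}$.
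\end{proof}

\end{document}
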